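# A direct proof of Tarantello's theorem on CMC 1-immersions in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarantello proved that, on a Riemann surface of genus two, every nonzero Dolbeault class off the bicanonical curve determines a unique immersion of mean curvature 1 into a germ of hyperbolic 3-manifold. We give a short proof that uses no approximation, blow-up analysis or mountain pass. Existence follows by direct minimization from a duality formula and Moser's inequality on the disc. Uniqueness follows from the maximum principle. We also show that the hypothesis is necessary: each class on the curve has either no solution or infinitely many.

## 1. Introduction

### Setting

Let $X$ be a closed Riemann surface of genus two. Its hyperbolic metric $g_X=\rho|dz|^2$ has area $4\pi$ and satisfies $(\log\rho)_{z\bar z}=\rho/2$.

Let $\Omega$ and $Q$ be the spaces of holomorphic 1-forms and holomorphic quadratic differentials, and put $Q_q=\{\alpha\in Q:\alpha(q)=0\}$. By Riemann–Roch, $\dim Q=3$ and $\dim Q_q=\dim\Omega=2$. Hence
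$$Q_q=\omega\,\Omega\qquad\text{whenever } 0\ne\omega\in\Omega \text{ and } \omega(q)=0. \tag{1}$$
Every nonzero $\omega\in\Omega$ has two zeros, counted with multiplicity.

For a Beltrami differential $\beta=b\,d\bar z\otimes\partial_z$ and $\alpha=a\,dz^2\in Q$, put
$$|\beta|=|b|,\qquad |\alpha|=|a|/\rho,\qquad \langle\beta,\alpha\rangle=\int_X ab\,dx\,dy .$$
Fix a smooth $\beta_0$ and let $\ell=\langle\beta_0,\cdot\rangle\in Q^*$. The Dolbeault class $[\beta_0]$ consists of the forms $\beta_0+\bar\partial\eta$, where $\eta$ is a smooth section of $T^{1,0}X$. By Serre duality, a smooth $\beta$ lies in $[\beta_0]$ if and only if $\langle\beta,\cdot\rangle=\ell$.

The Kodaira map $\tau:X\to\mathbb P(Q^*)$ sends $q$ to the line of functionals vanishing on $Q_q$. So Tarantello's hypothesis, that $[\beta_0]\neq0$ and $[\beta_0]_{\mathbb P}\notin\tau(X)$, says exactly:

> **(H)** For every $q\in X$ there is $\alpha\in Q$ with $\alpha(q)=0$ and $\ell(\alpha)=1$.

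A *solution* is a pair $(u,\beta)$, with $u$ a smooth real function and $\beta\in[\beta_0]$, such that
$$\Delta u+2=8e^u|\beta|^2,\qquad \alpha:=\rho e^u\,\bar b\,dz^2\ \text{ is holomorphic}. \tag{2}$$
These are the Gauss and Codazzi equations for $I=e^ug_X$ and $II=I+2\operatorname{Re}\alpha$. By the fundamental theorem of surface theory, such a pair of forms is induced by an immersion of mean curvature 1 (CMC 1) into a hyperbolic 3-manifold diffeomorphic to $X\times\mathbb R$. The manifold need not be complete, and its germ along $X$ is unique; see [U, Tau]. As in [GU, T], these are by definition the CMC 1-immersions corresponding to $(X,[\beta_0])$.

System (2) is the Euler–Lagrange system of the Donaldson functional of Gonçalves and Uhlenbeck [GU],
$$D(u,\eta)=\int_X\Big(\tfrac14|\nabla u|^2-u+4e^u|\beta_0+\bar\partial\eta|^2\Big)dA\in(-\infty,+\infty],$$
defined for $u\in H^1(X)$ and $\eta\in W^{1,2}(X,T^{1,0}X)$.

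**Theorem 1** (Tarantello [T, Theorems 1, 5, 6]). *If $[\beta_0]\ne0$, then $D$ is bounded below. If* (H) *holds, then* (2) *has exactly one solution, and this solution minimizes $D$. Thus exactly one CMC 1-immersion corresponds to $(X,[\beta_0])$.*

### Previous work

Huang, Lucia and Tarantello [HLT] proved that $D_t=D+t\int_X e^u\,dA$ has a unique critical point for each $t>0$. The proof of Theorem 1 in [T] lets $t\to0$. For existence, it uses mass quantization and sharp blow-up estimates for Liouville equations, including estimates from a companion paper at points where zeros of $\alpha$ collide. For uniqueness, it uses a Hessian estimate, Ekeland's principle, a mountain pass and [HLT].

Tarantello and Trapani [TT1, TT2] extended existence to all nonzero classes except those over the six Weierstrass points, and to generic classes in higher genus. They also use blow-up analysis as $t\to0$, and they take uniqueness from [T].

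There is a gauge-theoretic route as well. System (2) says that a Hermitian metric on an extension of $K_X^{1/2}$ by $K_X^{-1/2}$ is flat. One could therefore check stability and invoke the Narasimhan–Seshadri theorem [NS]; compare [LSX]. This would move all the analysis into a quoted theorem, and we do not use it.

### What is new

Sections 2 and 3 prove Theorem 1 directly at $t=0$. The key step is to eliminate $\eta$ by duality, which leaves the quantity
$$\min_{\ell(\alpha)=1}\int_X e^{-u}|\alpha|^2\,dA .$$
If $e^{-u}$ concentrates at a point $q$, we test this minimum with a *fixed* $\alpha$ vanishing at $q$, which (H) provides. The zeros of the actual Hopf differentials, which are the main difficulty in [T], never enter.

Besides textbook Riemann surface theory, Sobolev theory and elliptic regularity, the only input is Moser's inequality on the unit disc [M]:
$$\sup\Big\{\int_{\mathbb D}e^{4\pi\varphi^2}dx\,dy:\ \varphi\in H^1_0(\mathbb D),\ \|\nabla\varphi\|_2\le1\Big\}<\infty. \tag{M}$$

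Section 4, which is not needed for Theorem 1, shows that (H) is also necessary for unique solvability.

**Theorem 2.** *Suppose that $[\beta_0]\neq0$ and $[\beta_0]_{\mathbb P}=\tau(q)$.*

*(a) If $q$ is not a Weierstrass point, then* (2) *has a one-parameter family of distinct solutions.*

*(b) If $q$ is a Weierstrass point, then* (2) *has no solution.*

Part (b) was announced in [TT1] and stated as an expectation in [TT2]. Part (a) corrects [T, Theorem 2], which asserts uniqueness whenever a solution exists, and the uniqueness clause of [TT1, Theorem 1]. The uniqueness in Theorem 1 was deduced from that assertion, so Section 3 also repairs its proof. We do not treat higher genus.

## 2. Existence

In this section integrals are over $X$ and with respect to $dA$ unless indicated. The letter $C$ denotes constants independent of the varying function. Put
$$E(v)=\frac1{16\pi}\int|\nabla v|^2 .$$

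### 2.1. The Moser–Trudinger inequality

We need the following lemma for $m=1$ and $m=2$. The case $m=1$ is classical [F]. For $m\geq 2$ it is a form of the improved inequality of Aubin and Chen–Li [A, CL]. For completeness we derive it from (M).

**Lemma 3.** *Distinct points $q_1,\dots,q_m\in X$ have open neighbourhoods $U_1,\dots,U_m$ such that every $v\in H^1(X)$ of mean zero satisfies*
$$\sum_{j=1}^m\log\int_{U_j}e^{v}\le E(v)+C. \tag{3}$$
*In particular, by the case $m=1$ and a finite covering of $X$,*
$$\log\int e^{v}\le E(v)+C. \tag{4}$$

*Proof.* Choose small coordinate discs $B_j$ with disjoint closures, and open sets $q_j\in U_j\Subset B_j$. Let $S(v)$ be the left side of (3). Since $\varphi\le4\pi\varphi^2/\|\nabla\varphi\|_2^2+E(\varphi)$ and $E$ is conformally invariant, (M) gives
$$\log\int_{B_j}e^\varphi\le E(\varphi)+C\qquad\text{for }\varphi\in H^1_0(B_j).$$

Fix a smooth function $\nu$ that vanishes on the discs and has $\int\nu=1$. Suppose first that $\int v\nu=0$, in place of $\int v=0$. Write $v=k+\sum\varphi_j$, with $\varphi_j\in H^1_0(B_j)$ and $k$ harmonic in each $B_j$. Then $E(v)=E(k)+\sum E(\varphi_j)$ and $\int k\nu=0$. The mean value property and Poincaré's inequality give
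$$\sup_{U_j}k\le C\|k\|_2\le CE(k)^{1/2}\le E(k)/m+C .$$
Hence $S(v)\le E(v)+C$. By adding constants, we obtain
$$S(v)\le E(v)+m\int v\nu+C\qquad\text{for all }v\in H^1(X). \tag{5}$$

Let $\chi$ be a smooth solution of $\Delta\chi=8\pi m(\nu-\frac1{4\pi})$. If $v$ has mean zero, then $E(v+\chi)=E(v)-m\int v\nu+E(\chi)$. Since $\chi$ is bounded, applying (5) to $v+\chi$ proves (3). ∎

### 2.2. Eliminating $\eta$

Assume $\ell\neq0$. For $u\in H^1(X)$, define a Hermitian product on $Q$ and a positive number by
$$(\alpha,\alpha')_u=\int e^{-u}\,\frac{a\,\overline{a'}}{\rho^2},\qquad P(u)=\min_{\ell(\alpha)=1}\int e^{-u}|\alpha|^2 .$$
The minimizer $\alpha_u=a_u\,dz^2$ is orthogonal to $\ker\ell$. Hence $(\alpha,\alpha_u)_u=P(u)\,\ell(\alpha)$ for every $\alpha\in Q$. It follows that
$$\beta_u:=\frac{\overline{a_u}}{P(u)\,\rho e^u}\,d\bar z\otimes\partial_z\qquad\text{satisfies}\qquad\langle\beta_u,\cdot\rangle=\ell,\qquad\int e^u|\beta_u|^2=\frac1{P(u)} . \tag{6}$$
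On the other hand, for any $\beta=\beta_0+\bar\partial\eta$, Cauchy–Schwarz gives
$$1=|\langle\beta,\alpha_u\rangle|^2\le P(u)\int e^u|\beta|^2 .$$
Therefore
$$D(u,\eta)\ \ge\ F(u):=4\pi E(u)-\int u+\frac4{P(u)}, \tag{7}$$
with equality when $\beta_0+\bar\partial\eta=\beta_u$.

Write $u=v+c$, with $v$ of mean zero and $c$ constant. Put $s=-\log P(u)=c-\log P(v)$. Since $X$ has area $4\pi$,
$$F(u)=4\pi J(v)+(4e^s-4\pi s),\qquad J(v):=E(v)-\log P(v). \tag{8}$$

### 2.3. Coercivity

**Lemma 4.** *On functions of mean zero, $J$ is bounded below. If* (H) *holds, its sublevel sets are bounded in $H^1(X)$.*

*Proof.* Put $Z(v)=\int e^{-v}$. Testing $P$ with one fixed differential gives $P(v)\le CZ(v)$. So $J\ge-C$ by (4).

Now assume (H), and suppose that $J(v_n)\le C$ while $E(v_n)\to\infty$. Then
$$E(v_n)-C\le\log P(v_n)\le\log Z(v_n)+C'\le E(v_n)+C'' .$$
Thus $E(v_n)$, $\log P(v_n)$ and $\log Z(v_n)$ differ by bounded amounts.

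Along a subsequence, the probability measures $\mu_n=e^{-v_n}dA/Z(v_n)$ converge weakly to a probability measure $\mu$. For every $\alpha$ with $\ell(\alpha)=1$,
$$\int|\alpha|^2\,d\mu\ \ge\ \liminf_n\frac{P(v_n)}{Z(v_n)}\ >\ 0 .$$
By (H), $\mu$ is therefore not a point mass, and its support contains two distinct points $q_1,q_2$. Their neighbourhoods from Lemma 3 satisfy $\liminf\mu_n(U_j)\ge\mu(U_j)>0$. So (3), applied to $-v_n$, gives
$$2\log Z(v_n)\le E(v_n)+C .$$
This contradicts $\log Z(v_n)=E(v_n)+O(1)\to\infty$. ∎

### 2.4. Minimization

By (7), (8) and Lemma 4, $F$ and $D$ are bounded below. Assume (H), and let $u_n=v_n+c_n$ be a minimizing sequence for $F$.

The function $4e^s-4\pi s$ tends to $+\infty$ as $|s|\to\infty$, so by (8) both $J(v_n)$ and $s_n$ are bounded. By Lemma 4, $v_n$ is bounded in $H^1$. Hence $c_n=s_n+E(v_n)-J(v_n)$ is bounded too, and a subsequence of $u_n$ converges weakly in $H^1$ to some $u$.

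By (4), $e^{-u_n}$ is bounded in every $L^p$ with $p<\infty$. It converges to $e^{-u}$ in measure, and hence in every such $L^p$. Now $P(u)$ and $\alpha_u$ are smooth functions of the positive definite $3\times3$ Gram matrix of $(\cdot,\cdot)_u$ in a fixed basis of $Q$. Thus $P(u_n)\to P(u)$. Since $E$ is weakly lower semicontinuous, $u$ minimizes $F$.

Let $\varphi$ be a smooth function. The derivative of $\alpha_{u+\varepsilon\varphi}$ in $\varepsilon$ lies in $\ker\ell$, so it is orthogonal to $\alpha_u$. Therefore
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}P(u+\varepsilon\varphi)=-\int\varphi\,e^{-u}|\alpha_u|^2 .$$
The Euler–Lagrange equation of $F$ is thus, in the weak sense,
$$\Delta u+2=8P(u)^{-2}e^{-u}|\alpha_u|^2=8e^u|\beta_u|^2 .$$
Here $|\alpha_u|^2$ is smooth and $e^{-u}\in L^p$ for all $p<\infty$, so $u$ is smooth by elliptic regularity. By (6) and Serre duality, $\beta_u\in[\beta_0]$. The quadratic differential associated with $(u,\beta_u)$ in (2) is $\alpha_u/P(u)$, which is holomorphic.

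So $(u,\beta_u)$ is a solution, and by (7) it minimizes $D$. ∎

## 3. Uniqueness

We use Donaldson's device of comparing two Hermitian metrics through $\operatorname{tr}(H_1^{-1}H_2)$ [D]. Here it is a computation with $2\times2$ matrices.

In a coordinate disc put $h=(\rho e^u)^{1/2}$, $p=(\log h)_z$ and $a=h^2\bar b$. Then (2) becomes
$$p_{\bar z}=ab,\qquad a_{\bar z}=0. \tag{9}$$
Given a solution, choose locally a smooth $f$ with $f_{\bar z}=b$, and define the positive Hermitian matrix
$$H=N^*\begin{pmatrix}h&0\\0&h^{-1}\end{pmatrix}N,\qquad N=\begin{pmatrix}1&f\\0&1\end{pmatrix}.$$
By the product rule,
$$A:=H^{-1}H_z=N^{-1}\begin{pmatrix}p&f_z\\a&-p\end{pmatrix}N=\begin{pmatrix}p-af&f_z+2pf-af^2\\a&af-p\end{pmatrix}. \tag{10}$$
**The matrix $A$ is holomorphic.** For three entries this is immediate from (9). The $\bar z$-derivative of the upper right entry is
$$b_z+2pb+2f(p_{\bar z}-ab)=h^{-2}(h^2b)_z=h^{-2}\,\overline{a_{\bar z}}=0 .$$

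Now let $(u_1,\beta_1)$ and $(u_2,\beta_2)$ be two solutions. Then $b_2-b_1=\eta_{\bar z}$ for a global vector field $\eta\,\partial_z$, and we take $f_2=f_1+\eta$ in each disc. Put
$$\sigma:=\operatorname{tr}(H_1^{-1}H_2)=\frac{h_2}{h_1}+\frac{h_1}{h_2}+h_1h_2|\eta|^2 .$$
The right side shows that $\sigma$ is a globally defined function on $X$.

Let $B=A_2-A_1$. From $(H_j)_z=H_jA_j$, $(H_j)_{\bar z}=A_j^*H_j$ and $B_{\bar z}=0$ we get
$$\sigma_z=\operatorname{tr}(H_1^{-1}H_2B),\qquad \sigma_{z\bar z}=\operatorname{tr}(H_1^{-1}B^*H_2B)=\big\|H_2^{1/2}BH_1^{-1/2}\big\|^2,$$
where the norm is the Hilbert–Schmidt norm. So $\sigma$ is subharmonic on a closed surface. It is therefore constant, and $B=0$.

By (10), the first column of $B=0$ says that
$$a_1=a_2=:a,\qquad p_2-p_1=a\eta. \tag{11}$$
The upper right entry of $B$ is
$$\eta_z+(p_1+p_2)\eta+(f_1+f_2)(p_2-p_1-a\eta),$$
so its vanishing gives $(h_1h_2\eta)_z=0$. Hence
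$$\omega=w\,dz,\qquad w:=h_1h_2\,\bar\eta,$$
is a global holomorphic 1-form. By (11), the global real function $r=h_2/h_1$ satisfies
$$r_{\bar z}=r\,\bar a\,\bar\eta=r\,h_1^2\,b_1\bar\eta=w\,b_1 .$$
For every $\theta\,dz\in\Omega$, Stokes' theorem now gives
$$\ell(\omega\cdot\theta\,dz)=\int_X b_1w\,\theta\,dx\,dy=\int_X r_{\bar z}\,\theta\,dx\,dy=0 .$$

If $\omega\ne0$, it has a zero $q$. Then $\ell$ vanishes on $Q_q$ by (1), contrary to (H). So $\omega=0$. This gives $\eta=0$ and $\beta_1=\beta_2$, and shows that $r$ is constant. Finally, $a_1=a_2$ and $\beta_1\not\equiv0$ force $r=1$, that is, $u_1=u_2$.

This completes the proof of Theorem 1. ∎

**Remark (the limit $t\to0$).** Under (H), the convergence statement in [T] also follows. Let $(u_t,\eta_t)$ be the smooth minimizer of $D_t$ from [HLT], and let $(u,\eta)$ be the minimizer of $D$ found above. Then
$$F(u_t)\le D_t(u_t,\eta_t)\le D_t(u,\eta)\longrightarrow\min F\qquad(t\to0^+).$$
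By §2.4 and uniqueness, $u_t\rightharpoonup u$ in $H^1$. Since $F(u_t)\to F(u)$ and $P(u_t)\to P(u)$, we have $E(u_t)\to E(u)$, so the convergence is strong. Minimality and strict convexity in $\eta$ give $\beta_0+\bar\partial\eta_t=\beta_{u_t}$, which tends to $\beta_u$ in every $L^p$, $p<\infty$, by (6). As $\bar\partial$ is elliptic and injective on vector fields, $\eta_t\to\eta$ in $W^{1,p}$ for $1<p<\infty$.

## 4. The hypothesis is necessary

Every solution satisfies $\ell(\alpha)=\int_X e^u|\beta|^2dA=\pi$, by integrating (2). So there is no solution when $[\beta_0]=0$, as noted in [T].

We now prove Theorem 2. Let $\ker\ell=Q_q$, and choose a nonzero $\omega=w\,dz\in\Omega$ with divisor $q+q'$. Then $\ker\ell=\omega\,\Omega$, and $q=q'$ exactly when $q$ is a Weierstrass point.

### Proof of (a)

The construction is the familiar deformation of reducible CMC 1 surfaces and spherical metrics [RUY, FSX]. We check that it preserves the Dolbeault class.

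Since $q\ne q'$, a difference of Green functions gives a real harmonic function $G$ on $X\setminus\{q,q'\}$ with the following singularities. In centred coordinates, $G-\log|z|^2$ is smooth at $q$, and $G+\log|z|^2$ is smooth at $q'$. For $\lambda>0$ put $R=\lambda e^G$ and
$$h_\lambda^2=|w|^2\,\frac{(1+R)^2}{R},\qquad a=wG_z,\qquad b_\lambda=\frac{\bar a}{h_\lambda^2},\qquad \psi_\lambda=\frac R{1+R}.$$
The zeros of $w$ are simple. Hence $h_\lambda^2|dz|^2$ is a smooth positive metric on $X$, the differential $a\,dz^2$ is holomorphic and nonzero, and $\psi_\lambda$ is smooth.

Away from $q$ and $q'$, and so everywhere by continuity,
$$(\log h_\lambda)_{z\bar z}=\frac{R\,|G_z|^2}{(1+R)^2}=ab_\lambda,\qquad (\psi_\lambda)_{\bar z}=\frac{R\,G_{\bar z}}{(1+R)^2}=wb_\lambda .$$
The first identity shows that (9) holds. The second shows, by Stokes' theorem, that $\langle\beta_\lambda,\cdot\rangle$ vanishes on $\omega\,\Omega$. This functional is positive on $a\,dz^2$, so it equals $c_\lambda\ell$ with $c_\lambda\neq0$.

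Near $q$ and near $q'$, the difference $\psi_\lambda-\psi_{\lambda'}$ is $|z|^2$ times a smooth function. So $w^{-1}(\psi_\lambda-\psi_{\lambda'})\,\partial_z$ is a smooth vector field on $X$, and its $\bar\partial$ is $\beta_\lambda-\beta_{\lambda'}$. Thus $c_\lambda=c$ does not depend on $\lambda$.

Replacing $\omega$ by $c\,\omega$ divides every $\beta_\lambda$ by $c$, after which all of them lie in $[\beta_0]$. The metrics are pairwise distinct, because $h_\lambda^2(q)$ is proportional to $1/\lambda$. ∎

### Proof of (b)

Suppose that a solution exists, and use the notation of §3. The $(0,1)$-form $wb\,d\bar z$ pairs to zero with $\Omega$. By Serre duality, $wb=\psi_{\bar z}$ for a smooth complex function $\psi$ on $X$, which we normalize by $\psi(q)=0$.

The only zero of $\omega$ is a double zero at $q$, so locally $w=k^2$ with $k$ holomorphic. The function $\psi-wf$ is holomorphic, and it vanishes at $q$ if the chart contains $q$. Hence
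$$\xi=\begin{pmatrix}(\psi-wf)/k\\ k\end{pmatrix}$$
is holomorphic, and $\gamma:=\psi/k=\xi_1+f\xi_2$ is smooth. The function
$$\Phi:=\xi^*H\xi=h|\gamma|^2+\frac{|k|^2}h=\frac h{|w|}\,|\psi|^2+\frac{|w|}h$$
is smooth. The last expression shows that it is globally defined and positive away from $q$.

Put $\zeta=\xi_z+A\xi$. This vector is holomorphic and satisfies $(H\xi)_z=H\zeta$. Therefore $\Phi_z=\xi^*H\zeta$ and $\Phi_{z\bar z}=\zeta^*H\zeta\ge0$. So $\Phi$ is a positive constant and $(H\xi)_z=0$.

The first entry of $H\xi$ is $h\gamma$, so $h\bar\gamma$ is holomorphic. Thus
$$\frac{h\bar\gamma}{k}=\frac h{|w|}\,\bar\psi$$
is a global meromorphic function whose only possible pole is a simple pole at $q$. Since $X$ has positive genus, this function is constant. Then $\gamma(q)=0$, and so $\Phi(q)=0$, a contradiction. ∎

**Remark.** The family in (a) shows that the Hessian of $D$ can be degenerate at a solution. The conflict with [T, Theorem 2] appears to originate in the rescaling rule before [T, Corollary 2.1]. Under $g_X\mapsto e^{2\phi}g_X$, the squared norm of a vector field is multiplied by $e^{2\phi}$, whereas $e^{4\phi}$ is used there. With the correct factor, the extra positive term in that estimate is proportional to $t$ and vanishes at $t=0$.
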